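\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\newcommand{\hatc}{\hat{\mathbb{C}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\Hh}{\mathcal{H}^1}

\title{Conformal uniformization by copies of a thin shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a version of the \emph{Brandt--Harrington theorem} for infinitely connected domains and shapes of zero area. Let $K$ be a polygonal arc, or a piecewise smooth arc with a curved part that is neither circular nor spiral. Then every circle domain is conformally equivalent to a domain whose complementary components are points or similar copies of $K$. Finitely many arbitrarily small angles of rotation suffice. With linear maps close to the identity in place of rotations, the result holds for every piecewise smooth shape.

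Disjoint copies of an arc need not satisfy any \emph{packing condition}. The main step is to force such a condition on the unknown target domain by coloring the disks of the given one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

A \emph{circle domain} is a subdomain of the Riemann sphere $\hatc$ whose complementary components are closed disks or points. According to Koebe's conjecture, every domain is conformally equivalent to one. He and Schramm \cite{HS93} proved this for countably connected domains, and further classes were treated in \cite{Sch95,ER,KN,LR}; see the survey \cite{Nta}. A proof for all domains has been announced in \cite{OpenAI}. In this paper we ask which other sets can play the role of the disk.

By a \emph{shape} we mean a continuum $K\subset\C$ that has more than one point and connected complement. A \emph{homothety} is a map $z\mapsto az+b$ with $a>0$. Brandt \cite{Bra80} and Harrington \cite{Har82} showed that a finitely connected domain can be mapped conformally so that its complementary components become homothetic to arbitrarily prescribed shapes.

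In infinite connectivity two kinds of shapes are understood. Segments are covered by the classical parallel slit theorem \cite[Theorem V.2.1]{Gol}; see also FitzGerald and Weening \cite{FW00} for slits in several directions. \emph{Fat} shapes are covered by a theorem of Schramm \cite[Theorem 4.2]{Sch95}, whose proof compares squared diameters with areas. Esmayli and Rajala \cite[Section 1]{ER} raised the problem of going beyond fat shapes, and suggested that shapes containing tripods at all scales should be admissible as well. We know of no earlier result for any fixed arc other than a segment, not even for
\[
V:=\{x+i|x|:\ -1\le x\le 1\}.
\]

Such an arc presents two difficulties. Since it has no area, the diameters of disjoint copies need not be square summable. Moreover, its copies can be \emph{stacked}: the translates $V+it$, $t\in\mathbb R$, are pairwise disjoint. Li and Rajala \cite{LR} recently overcame the first difficulty in their work on type-preserving maps onto circle domains. They assume a \emph{packing condition} that excludes stacks, and their estimate fails without it. In our problem the arcs bound the \emph{target} domain, which is unknown, so no such condition can be assumed. We show that it can be enforced by rotating the copies slightly.

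\subsection{Main results}

We write $\mathcal C(G)$ for the set of complementary components of a domain $G$. It consists of the point components $\mathcal C_P(G)$ and the non-trivial components $\mathcal C_N(G)$. A conformal map $f:G\to D$ induces a bijection $\hat f:\mathcal C(G)\to\mathcal C(D)$.

A \emph{smooth arc} is the image of an injective $C^\infty$ map $[0,1]\to\C$ with non-vanishing derivative. A shape is \emph{piecewise smooth} if it is a finite union of smooth arcs.

\begin{definition}\label{def:adm}
A piecewise smooth shape $K$ is \emph{admissible} if one of the following holds.
\begin{itemize}
\item \emph{Polygonal case:} $K$ is a finite union of segments, but not a segment.
\item \emph{Curved case:} $K$ contains a smooth arc with nowhere vanishing curvature that lies neither on a circle nor on a logarithmic spiral.
\end{itemize}
\end{definition}

For example, $V$ and all parabolic arcs are admissible.

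\begin{theorem}\label{thm:main}
Let $K$ be an admissible shape and $\delta>0$. There are angles $\theta_1,\dots,\theta_k\in[0,\delta)$, depending only on $K$ and $\delta$, with the following property. Every circle domain $\Omega\ni\infty$ admits a conformal map $f:\Omega\to D$, $f(\infty)=\infty$, such that each element of $\mathcal C_N(D)$ is homothetic to one of
\[
e^{i\theta_1}K,\ \dots,\ e^{i\theta_k}K.
\]
Moreover, $\hat f(\mathcal C_P(\Omega))\subset\mathcal C_P(D)$. In the polygonal case, $\hat f(\mathcal C_N(\Omega))=\mathcal C_N(D)$.
\end{theorem}

Nothing is assumed about the number or the positions of the components of $\hatc\setminus\Omega$. Thus the first conclusion holds for every domain that satisfies Koebe's conjecture. This includes all countably connected domains by \cite{HS93}, and \emph{all} domains by the result announced in \cite{OpenAI}. Our proofs do not use that result. A slightly larger class of copies removes the restriction in Definition \ref{def:adm}.

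\begin{corollary}\label{cor:affine}
Let $K$ be any piecewise smooth shape. Every neighborhood of the identity in $GL(2,\mathbb R)$ contains maps $A_1,\dots,A_k$ such that every domain satisfying Koebe's conjecture is conformally equivalent to a domain whose complementary components are points or homothetic copies of $A_1K,\dots,A_kK$.
\end{corollary}

\subsection{Additional comments}

We do not know whether the rotations in Theorem \ref{thm:main} can be omitted, or whether the theorem holds for a circular arc. Our key estimate, Theorem \ref{thm:packing}, is false without rotations: by Koebe's theorem for finitely connected domains, the complement of any finite stack of translates of $V$ is a conformal image of a circle domain.

The proof has two parts. The first is Proposition \ref{prop:weights}, which provides square summable weights that control the diameter of every continuum. Its idea is due to Li and Rajala \cite[Section 4]{LR}, who build on \cite{ER}: a non-collinear component and a chord enclose a pocket, a path that enters the pocket makes a detour, and so the components ``buried'' there need no weight. We use their selection of exposed and buried components. We replace their analysis of paths by a composition of convex projections, which gives a short proof in our setting. The energy of the weights depends \emph{linearly} on the packing constant $N$, as it does in \cite[Section 4.4]{LR}.

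The second part, which is the main new step, turns this linear bound into a bound for $N$. We color the disks of $\Omega$ so that neighbors get different colors, and assign an angle to each color. A stack of $N$ copies creates about $N$ channels, which share an energy of order $N$. Hence one of them is very thin and has energy bounded by a constant $M(K)$. Thinness forces its two walls to have the same color. Bounded energy forces the corresponding disks to be close to each other or to a common neighbor, and the coloring rules this out. Since $M(K)$ does not depend on the number of colors, the argument is not circular. The length--area estimates that we use are instances of Schramm's transboundary method \cite{Sch95}.

Section \ref{sec:outline} derives Theorem \ref{thm:main} from the two estimates, which are proved in Sections \ref{sec:weights} and \ref{sec:packing}. Corollary \ref{cor:affine} is proved in Section \ref{sec:affine}.

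\section{Preliminaries}\label{sec:prelim}

We denote open disks by $\D(z,r)$, circles by $\s(z,r)$, and length by $\Hh$. Until Section \ref{sec:affine}, $K$ is an admissible shape with $\diam K=1$. We fix its representation as a finite union of smooth arcs, called its \emph{sides}; in the polygonal case these are segments. A \emph{copy} of $K$ is its image under a map $z\mapsto az+b$, $a\in\C\setminus\{0\}$. Unless stated otherwise, $C$ denotes constants that depend only on $K$. Since the sides are bi-Lipschitz images of intervals, every copy $q$ satisfies
\begin{equation}\label{eq:regular}
\Hh(q\cap\overline\D(z,t))\le Ct\quad\text{for all }z\in\C,\ t>0.
\end{equation}

\subsection{Finitely connected domains}

\begin{theorem}[\cite{Bra80,Har82}; see {\cite[Theorem 4.1]{Sch95}}]\label{thm:BH}
Let $p_1,\dots,p_j\subset\C$ be disjoint closed disks, and let $K_1,\dots,K_j$ be shapes. There is a conformal map $g$ on $G=\hatc\setminus\bigcup_i p_i$ such that $g(\infty)=\infty$ and $\hat g(p_i)$ is homothetic to $K_i$ for every $i$.
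\end{theorem}

For such a map $g$ and a set $E\subset\hatc$, we denote
\[
g[E]:=g(E\cap G)\cup\bigcup\{\hat g(p_i):\ p_i\cap E\ne\emptyset\}.
\]
If $E$ is a continuum, so is $g[E]$. If $B\subset\C$ is a disk, then the complement of $g[\partial B]$ is the disjoint union of the open sets $\hatc\setminus g[\overline B]$ and $\hatc\setminus g[\hatc\setminus B]$, the second of which is bounded. Thus $g[\partial B]$ separates the images of the disks inside $\partial B$ from the images of those outside. Also, $g[\overline B]$ lies in the \emph{hull} of $g[\partial B]$, that is, in the union of this set and its bounded complementary components.

\subsection{Continua}

We use three standard facts from plane topology; see \cite{New}.
\begin{itemize}
\item[(T1)] A continuum that meets both boundary components of a closed strip or annulus has a subcontinuum in the strip or annulus that does the same. If $z$ lies in a continuum of diameter at least $2t$, then a subcontinuum in $\overline\D(z,t)$ joins $z$ to $\s(z,t)$.
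\item[(T2)] If finitely many closed sets cover a non-degenerate continuum, then one of them contains a non-degenerate subcontinuum.
\item[(T3)] Let $F$ be a compact subset of a closed Jordan quadrilateral that avoids two opposite sides and meets every path joining them. Then $F$ contains a continuum that joins the other two sides.
\end{itemize}

\subsection{Generic angles}

\begin{lemma}\label{lem:angles}
There is a countable set $Z\subset\mathbb R$ with the following property.
\begin{itemize}
\item In the polygonal case, if a side of $e^{i\theta}K$ is parallel to a side of $K$, then $\theta\in Z$.
\item In the curved case, there is a smooth arc $J\subset K$ with nowhere vanishing curvature such that $\theta\in Z$ whenever a homothetic image of $e^{i\theta}K$ contains a non-degenerate subcontinuum of $J$.
\end{itemize}
\end{lemma}

\begin{proof}
The polygonal case is clear. In the curved case, let $\varrho$ be the radius of curvature of the arc in Definition \ref{def:adm}, as a function of arc length. The curves with $\varrho''\equiv0$ are the circles and the logarithmic spirals. Hence there is a subarc $J$ on which neither $\varrho'$ nor $\varrho''$ vanishes. The quantity $|\varrho'|$ is invariant under similarities and injective on $J$.

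Suppose that $S(z)=az+b$ and that $S(K)$ contains a non-degenerate subcontinuum of $J$. By (T2), there is a subarc $\sigma$ of a side of $K$, with rational parameter endpoints, such that $S(\sigma)\subset J$. The image of each point of $\sigma$ is determined by the value of $|\varrho'|$ at that point, so $\sigma$ determines $S$. There are only countably many such $\sigma$.
\end{proof}

We call angles $\theta_1,\dots,\theta_k$ \emph{generic} if $\theta_c-\theta_{c'}\notin Z$ whenever $c\neq c'$. Every interval contains generic lists of any length.

\section{Proof of Theorem \ref{thm:main}}\label{sec:outline}

\subsection{The two estimates}

Let $\Lambda:=\infty$ in the polygonal case and $\Lambda:=2$ in the curved case. The \emph{packing constant} of a finite family $\mathcal Q$ of disjoint copies of $K$ is
\[
N(\mathcal Q):=\max_{z\in\C,\ r>0}\card\{q\in\mathcal Q:\ r\le\diam q\le\Lambda r,\ q\cap\D(z,r)\ne\emptyset\}.
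\]
Dividing the diameters into dyadic ranges and covering by smaller disks, we obtain for $0<s\le t$
\begin{equation}\label{eq:count}
\card\{q\in\mathcal Q:\ s\le\diam q\le t,\ q\cap\D(z,t)\neq\emptyset\}\le C_{t/s}\,N(\mathcal Q),
\end{equation}
where $C_{t/s}$ depends only on $t/s$. In the polygonal case the condition $\diam q\le t$ can be dropped.

Let $p_1,p_2,\dots$ be disjoint closed disks with centers $z_i$ and radii $\rho_1\ge\rho_2\ge\cdots$. An \emph{$R$-coloring} assigns a color $c(i)\in\{1,\dots,k\}$ to each disk so that
\begin{equation}\label{eq:coloring}
i<l\ \text{ and }\ \dist(z_l,p_i)\le R\rho_l\quad\Longrightarrow\quad c(i)\ne c(l).
\end{equation}

\begin{theorem}\label{thm:packing}
There is $R=R(K)$ such that for every generic list $\theta_1,\dots,\theta_k$ there is $N_0$ with the following property. Let $c$ be an $R$-coloring of disks $p_1,\dots,p_j$, and let $g:\hatc\setminus\bigcup_i p_i\to D$ be a conformal map such that $g(\infty)=\infty$ and $\hat g(p_i)$ is homothetic to $e^{i\theta_{c(i)}}K$ for every $i$. Then
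\[
N(\mathcal C(D))\le N_0.
\]
\end{theorem}

The point is that $R$ is independent of $k$, and $N_0$ is independent of the disks and their number.

\begin{proposition}\label{prop:weights}
There is $C_1=C_1(K)$ with the following property. Let $\mathcal A$ be a finite family of disjoint copies of $K$, of diameter at most $\eta$, in a disk of radius $T$. Then there is $w:\mathcal A\to[0,\infty)$ such that
\begin{equation}\label{eq:energy}
w(q)\le C_1\diam q,\qquad \sum_{q\in\mathcal A}w(q)^2\le C_1N(\mathcal A)\,T^2,
\end{equation}
and every continuum $\sigma\subset\C$ satisfies
\begin{equation}\label{eq:diam}
\diam\sigma\le6\eta+\Hh\Big(\sigma\setminus\bigcup\mathcal A\Big)+\sum_{q\in\mathcal A,\ q\cap\sigma\ne\emptyset}w(q).
\end{equation}
\end{proposition}

We assume both estimates in the rest of this section.

\subsection{Construction of the map}

Let $R$ be as in Theorem \ref{thm:packing}, set $k:=\lfloor(R+2)^2\rfloor+1$, and fix generic angles $\theta_1,\dots,\theta_k\in[0,\delta)$. Let $\Omega\ni\infty$ be a circle domain. If it has no disk components, we take $f(z)=z$. Otherwise we list the disks $p_1,p_2,\dots$ by non-increasing radius, which is possible because their total area is finite.

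Each disk $p_i$ that satisfies the premise of \eqref{eq:coloring} contains a disk of radius $\rho_l$ lying in $\overline\D(z_l,(R+2)\rho_l)$. For a given $l$ there are thus fewer than $k$ such disks. Coloring the disks one after another, we obtain an $R$-coloring $c$.

Let $G_j:=\hatc\setminus(p_1\cup\dots\cup p_j)$, where the sequence is eventually constant if there are finitely many disks. Theorem \ref{thm:BH} gives conformal maps $g_j:G_j\to D_j$ such that $\hat g_j(p_i)$ is homothetic to $e^{i\theta_{c(i)}}K$. By Theorem \ref{thm:packing},
\[
N(\mathcal C(D_j))\le N_0\quad\text{for all }j.
\]
After composing with homotheties, we have $g_j(z)=a_jz+O(1/z)$ near $\infty$, with $|a_j|=1$. Fix $\rho_0$ with $\hatc\setminus\Omega\subset\D(0,\rho_0-1)$. By the classical bound for univalent functions outside a disk, $g_j[\overline\D(0,\rho)]\subset\overline\D(0,2\rho)$ for all $\rho\ge\rho_0$.

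We can therefore pass to a subsequence such that $g_j$ converges locally uniformly on $\Omega$ to a conformal map $f:\Omega\to D$, and each $\hat g_j(p_i)$ converges in the Hausdorff metric to a set $q_i$. This set is a point or is homothetic to $e^{i\theta_{c(i)}}K$. By Hurwitz's theorem, $q_i\cap D=\emptyset$.

\subsection{The components of the limit domain}

\begin{lemma}\label{lem:circles}
Let $b\in\mathcal C(\Omega)$, $x\in\partial b$, and $\eta>0$. There is $\tau>0$ such that for every large $j$ there is $t\in(\tau,1)$ with the following property. If $b$ is a point, then $\diam g_j[\s(x,t)]\le7\eta$. If $b$ is a disk, then $g_j[\s(x,t)]$ lies in the closed $7\eta$-neighborhood of $\hat g_j(b)$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:weights} to the elements of $\mathcal C(D_j)$ with diameter less than $\eta$, and give each remaining element $q$ the weight $w(q):=\Hh(q)$. By \eqref{eq:regular}, \eqref{eq:count}, and \eqref{eq:energy}, there is $E$ independent of $j$ such that
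\[
\area g_j(G_j\cap\D(0,\rho_0))+\sum_{q\in\mathcal C(D_j)}w(q)^2\le E.
\]
By \eqref{eq:diam}, every circle or closed circular arc $\gamma$ satisfies $\diam g_j[\gamma]\le6\eta+L(\gamma)$, where
\[
L(\gamma):=\int_{\gamma\cap G_j}|g_j'|\,ds+\sum_{i\le j,\ p_i\cap\gamma\ne\emptyset}w(\hat g_j(p_i)).
\]

Fix $n$ with $9(E/n)^{1/2}<\eta$. Every disk $p_i\neq b$ has positive distance from $x$, and only finitely many exceed a given size. Hence there are disjoint annuli
\[
A_l:=\{t_l\le|z-x|\le2t_l\},\qquad \tfrac12>t_1>\dots>t_n,
\]
such that no disk $p_i\ne b$ meets two of them. If $b$ is a disk, we take $2t_1$ smaller than its radius. For each $j$ there is $l$ such that
\[
\area g_j(G_j\cap A_l)+\sum_{i\le j,\ p_i\ne b,\ p_i\cap A_l\ne\emptyset}w(\hat g_j(p_i))^2\le E/n .
\]

A disk $p_i$ that meets $A_l$ contains a disk of radius $m_i:=\min\{\rho_i,t_l\}$ in $\overline\D(x,4t_l)$, so $\sum_i m_i^2\le16t_l^2$. It meets $\s(x,t)$ for a set of $t\in(t_l,2t_l)$ of length at most $2m_i$. By the Cauchy--Schwarz inequality,
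\[
\frac1{t_l}\int_{t_l}^{2t_l}L(\s(x,t)\setminus b)\,dt\le(3\pi+64)^{1/2}(E/n)^{1/2}<\eta.
\]
Choose $t$ with $L(\s(x,t)\setminus b)<\eta$, and let $\tau:=t_n$. If $b$ is a point, we are done. If $b$ is a disk, we exhaust the open arc $\s(x,t)\setminus b$ by closed subarcs. This shows that $g_j[\s(x,t)\setminus b]$ has diameter at most $7\eta$, and its closure meets $\hat g_j(b)$.
\end{proof}

Recall that $g_j[\overline\D(x,t)]$ lies in the hull of $g_j[\s(x,t)]$, and that $\partial\hat f(b)$ is contained in the cluster set of $f$ at $\partial b$.

If $b=\{x\}$, the lemma gives $\diam f(\Omega\cap\D(x,\tau))\le7\eta$. Since $\eta$ is arbitrary, $\hat f(b)$ is a point.

If $b=p_i$, the lemma shows that $f(\Omega\cap\D(x,\tau))$ lies in the hull of the closed $8\eta$-neighborhood of $q_i$. These hulls decrease to $q_i$ as $\eta\to0$, because $q_i$ does not separate the plane. Hence $\partial\hat f(p_i)\subset q_i$, and for the same reason $\hat f(p_i)\subset q_i$. Since $q_i$ is connected and avoids $D$, we conclude that $\hat f(p_i)=q_i$. This proves all claims of Theorem \ref{thm:main} except the last.

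\subsection{Non-degeneracy in the polygonal case}

Suppose that $K$ is polygonal and $q_i=\{y\}$. Every neighborhood of $y$ contains a Jordan curve in $D$ that surrounds $y$. Its images under $g_j\circ f^{-1}$ lie in $D_j$ and converge uniformly to it. Given $n$, we can thus find disjoint annuli
\[
B_l:=\{s_l\le|\zeta-y|\le2s_l\},\qquad 1>s_1>\dots>s_n,
\]
such that for large $j$ no element of $\mathcal C(D_j)$ meets two of them and $\hat g_j(p_i)\subset\D(y,s_n)$.

Apply Proposition \ref{prop:weights} to the components that meet $B_l$ and have diameter less than $s_l/12$. There are at most $CN_0$ other components $q$ that meet $B_l$, since $\Lambda=\infty$. We give them the weight $\Hh(q\cap B_l)\le Cs_l$. Divide all these weights by $s_l$, and let $\phi:=1/s_l$ on $B_l$. Doing this for all $l$, with zero values elsewhere, we obtain weights $w$ and a function $\phi$ with
\[
\int\phi^2\,dA+\sum_q w(q)^2\le CN_0n.
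\]
By (T1) and \eqref{eq:diam}, every continuum $\sigma$ that crosses all the annuli satisfies
\[
\int_{\sigma\cap D_j}\phi\,d\Hh+\sum_{q\cap\sigma\neq\emptyset}w(q)\ge n/2.
\]

This applies to $\sigma=g_j[\gamma]$, where $\gamma$ is any radial segment from $\partial p_i$ to a fixed large circle centered at $z_i$. Any other disk $p_m$ is seen from $z_i$ under an angle of at most $\pi\rho_m/\rho_i$, and $\sum_m\rho_m^2<\infty$. We integrate over the directions of $\gamma$ and apply the Cauchy--Schwarz inequality. This gives $n\le C'n^{1/2}$, with $C'$ independent of $n$ and $j$, which is false for large $n$. Theorem \ref{thm:main} follows. \qed

\section{Proof of Proposition \ref{prop:weights}}\label{sec:weights}

\subsection{Pockets}

\begin{lemma}\label{lem:pocket}
There are $a\in(0,1)$, a segment $e$ with endpoints in $K$, an open set $P$ in the convex hull of $K$ with $\partial P\subset K\cup e$, a disk $\D(o,3a)\subset P$, and a $1$-Lipschitz map $\pi:\C\to\C$, such that
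\begin{itemize}
\item[(i)] $\pi(z)=z$ if $\dist(z,e)\le a$,
\item[(ii)] $\pi$ is constant on $\D(o,3a)$,
\item[(iii)] $|\pi(z)-z|\le2$ if $\dist(z,P)\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $K$ has empty interior and is not a segment, so it is not convex. Hence there is a segment $e$ that meets $K$ exactly in its two endpoints. It is a crosscut of the simply connected domain $\hatc\setminus K$ and divides it into two components \cite[Theorem 11.7]{New}. Let $P$ be the bounded one.

Choose $v\in P$ off the line through $e$, and a closed neighborhood $E=\{z:\dist(z,e)\le b\}$ with $b$ less than the distance from $v$ to this line. Let $\pi$ be the nearest point projection onto the convex hull of $E\cup\{v\}$. It is $1$-Lipschitz, fixes $E$, and satisfies $|\pi(z)-z|\le|v-z|$, which gives (iii).

The set of unit vectors $\xi$ with $\re(\bar\xi(z-v))<0$ for all $z\in E$ is open and non-empty. For these vectors, $\pi(v+t\xi)=v$ for all $t>0$. Thus $\pi$ is constant on an open sector with vertex $v$. The sector meets $P$, and any small $a$ will do.
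\end{proof}

\subsection{Exposed and buried components}

Let $\lambda:=a/10$. We remove the elements of $\mathcal A$ in steps. At step $m$, let $q_m$ be a remaining element of largest diameter $r_m$. Let $e_m$, $P_m$, $o_m$, $\pi_m$ be the objects of Lemma \ref{lem:pocket}, transported by a similarity that maps $K$ onto $q_m$. We remove
\begin{itemize}
\item the set $\mathcal E_m$ of remaining $q$ with $\diam q\ge\lambda r_m$ and $\dist(q,q_m)\le5r_m$,
\item the set $\mathcal B_m$ of all other remaining $q$ that meet $\D(o_m,2ar_m)$.
\end{itemize}
Since $q_m\in\mathcal E_m$, the process stops. Every point of $P_m$ is within distance $r_m$ of $q_m$, so the elements of $\mathcal B_m$ have diameter less than $\lambda r_m$. If $q$ remains after step $m$, then
\begin{equation}\label{eq:remain}
\dist(q,q_m)>5r_m,\quad\text{or}\quad \diam q<\lambda r_m\ \text{ and }\ q\cap\D(o_m,2ar_m)=\emptyset.
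\end{equation}
We define
\[
w(q):=8r_m\ \text{ for }q\in\mathcal E_m,\qquad w(q):=0\ \text{ for }q\in\mathcal B_m.
\]

Then $w(q)\le8\lambda^{-1}\diam q$. For $n>m$, both alternatives in \eqref{eq:remain}, applied to $q_n$, imply that $P_n$ misses $\D(o_m,ar_m)$. Hence the disks $\D(o_m,ar_m)\subset P_m$ are pairwise disjoint, and $\sum_mr_m^2\le T^2/a^2$. By \eqref{eq:count}, $\card\mathcal E_m\le CN(\mathcal A)$. This proves \eqref{eq:energy}.

\subsection{Collapsing the buried components}

We define maps $\Pi_m:\C\to\C$ by downward induction. For the last index $m$, let $\Pi_m$ be the identity, and set
\[
\Pi_{m-1}(z):=\begin{cases}\pi_m(\Pi_m(z)),& z\in P_m,\\ \Pi_m(z),& z\notin P_m.\end{cases}
\]
Note that the choice between the two cases depends on $z$, not on $\Pi_m(z)$. Let $\Pi:=\Pi_0$.

If $\dist(z,q_m)\le3r_m$ and $z\in P_n$ for some $n>m$, then $r_n<\lambda r_m$ by \eqref{eq:remain}. We claim that
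\begin{equation}\label{eq:move}
|\Pi_m(z)-z|\le3\max\{r_n:\ n>m,\ z\in P_n\},
\end{equation}
where the maximum of the empty set is $0$. Indeed, let $n>m$ be the smallest index with $z\in P_n$. By induction, $|\Pi_n(z)-z|\le3\lambda r_n$. By Lemma \ref{lem:pocket}(iii), $\pi_n$ moves $\Pi_n(z)$ by at most $2r_n$, and \eqref{eq:move} follows. In particular, $|\Pi(z)-z|\le3\eta$ for all $z$, and
\begin{equation}\label{eq:move2}
|\Pi_m(z)-z|\le3\lambda r_m\quad\text{if }\dist(z,q_m)\le3r_m.
\end{equation}

\begin{lemma}\label{lem:branch}
Let $U$ be a connected set with $U\cap q_m=\emptyset$ and $\diam U\le3\lambda r_m$. Then $\Pi_{m-1}=\Pi_m$ on all of $U$, or $\Pi_{m-1}=\pi_m\circ\Pi_m$ on all of $U$.
\end{lemma}

\begin{proof}
This is clear if $U\subset P_m$ or $U\cap P_m=\emptyset$. Otherwise $U$ meets $\partial P_m\setminus q_m\subset e_m$. By \eqref{eq:move2}, $\Pi_m(U)$ then lies within distance $6\lambda r_m<ar_m$ of $e_m$, where $\pi_m$ is the identity.
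\end{proof}

\begin{lemma}\label{lem:Pi}
The map $\Pi$ is locally $1$-Lipschitz on $\C\setminus\bigcup\mathcal A$. Every $q\in\mathcal A$ has a neighborhood $U_q$ with $\diam\Pi(U_q)\le w(q)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:branch}, on a small disk that misses $\bigcup\mathcal A$ the map $\Pi$ is a composition of some of the maps $\pi_m$. This gives the first claim.

Let $q\in\mathcal E_m\cup\mathcal B_m$, and let $U_q$ be its $\epsilon$-neighborhood for a sufficiently small $\epsilon$. For each $n<m$, \eqref{eq:remain} shows that either $U_q$ misses $P_n$, or Lemma \ref{lem:branch} applies to $U_q$ and $n$. Hence $\Pi=\Phi\circ\Pi_{m-1}$ on $U_q$, for some $1$-Lipschitz map $\Phi$.

If $q\in\mathcal E_m$, then \eqref{eq:move} gives $\diam\Pi_{m-1}(U_q)\le\diam U_q+6r_m\le8r_m$. If $q\in\mathcal B_m$, then $U_q\subset\D(o_m,(2a+2\lambda)r_m)\subset P_m$. By \eqref{eq:move2}, $\Pi_m(U_q)\subset\D(o_m,3ar_m)$, so $\Pi_{m-1}$ is constant on $U_q$.
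\end{proof}

We now prove \eqref{eq:diam}. Choose $z,z'\in\sigma$ and a unit vector $\xi$ with $z'-z=\xi\diam\sigma$, and let $u:=\re(\bar\xi\,\Pi)$. Then $u(z')-u(z)\ge\diam\sigma-6\eta$. By Lemma \ref{lem:Pi}, each $u(U_q)$ lies in a closed interval $I_q$ of length $w(q)$. Let
\[
X:=u\Big(\sigma\setminus\bigcup\mathcal A\Big)\cup\bigcup_{q\cap\sigma\ne\emptyset}I_q.
\]
If some $t\in(u(z),u(z'))$ were not in $X$, then $\{u<t\}$ and $\{u>t\}$ would divide $\sigma$ into two non-empty relatively open sets. Hence $X$ contains this interval. By Lemma \ref{lem:Pi}, $\Hh(X)$ is at most the sum of the last two terms in \eqref{eq:diam}. This completes the proof of Proposition \ref{prop:weights}. \qed

\section{Proof of the packing estimate, Theorem \ref{thm:packing}}\label{sec:packing}

Let $g:G\to D$ be as in the theorem, and denote $\mathcal Q:=\mathcal C(D)$ and $N:=N(\mathcal Q)$. The \emph{color} of $\hat g(p_i)$ is $c(i)$. The constants $c_0$, $T$, $T_1$, $\eta$, $M$, $R$ below are chosen in this order and depend only on $K$. Only $\delta_0$ and $N_0$ depend on the angles.

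\subsection{Channels}

Suppose that the maximum defining $N$ is attained at $\D(x,r)$. There is $\kappa=\kappa(K)\in(0,1]$ such that each of the $N$ components counted there contains an arc of diameter at least $\kappa r$ in $\D(x,3r)$, of the following type. In the curved case, the arc is the copy of $J$. In the polygonal case, it is a subsegment of a side. Such a segment exists because, by (T1), the component has length at least $r/2$ in a disk of radius $r/2$ centered in $\D(x,r)$.

After composing $g$ with a homothety, we have $\kappa r=4$ and $x=0$. Each of the arcs then crosses a vertical or horizontal strip bounded by two consecutive integer lines, and the number of relevant strips depends only on $K$. So one strip is crossed by at least $c_0N$ of the arcs. The two orientations are treated alike, and after a translation we may assume that the strip is $\{0<\re z<1\}$.

We obtain disjoint crosscuts $\alpha_0,\dots,\alpha_n$ of the strip, with $n+1\ge c_0N$, which join its two boundary lines and lie in distinct elements of $\mathcal Q$. They are contained in $\D(0,T)$, where $T:=28/\kappa$. In the curved case, the elements containing them have diameters in $[1,T]$. We may assume that $N\ge2/c_0$, so that
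\begin{equation}\label{eq:n}
n\ge c_0N/2.
\end{equation}

We number the crosscuts from bottom to top. Two consecutive ones, together with two vertical segments, bound a Jordan domain $W\subset\D(0,T)$. We call $W$ a \emph{channel} and the two crosscuts its \emph{walls}. The color of a wall is that of the component containing it. The $n$ channels are pairwise disjoint. The \emph{core} of $W$ is
\[
W^*:=W\cap\{1/4\le\re z\le3/4\}.
\]

\subsection{Thin channels have one color}

In the polygonal case, let $T_1:=\infty$. In the curved case, let $\kappa_-$ be the smallest absolute curvature of $J$, let $\kappa_+\geq\kappa_-$ bound the absolute curvature of the sides of $K$, and set $T_1:=1+T\kappa_+/\kappa_-$.

\begin{lemma}\label{lem:thin}
Let $0<\eta<1/8$. There is $\delta_0>0$, depending only on $K$, $\eta$, and the angles, such that every channel $W$ with $\area W<\delta_0$ has the following properties.
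\begin{itemize}
\item[(i)] Its two walls have the same color.
\item[(ii)] If $q\in\mathcal Q$ meets $W^*$ and $\diam q\ge\eta$, then $q$ has the color of the walls, and $\diam q\le T_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that the claim fails along a sequence of configurations with $\area W\to0$. We suppress the index and pass to subsequences freely. We may assume that the colors of the walls $\alpha,\beta$ are fixed, and that the walls converge in the Hausdorff metric to $\alpha_\infty,\beta_\infty$. Let $\theta$ be the angle belonging to the color of $\alpha$. Then $\alpha_\infty$ is a segment parallel to a side of $e^{i\theta}K$ in the polygonal case. In the curved case it lies in a homothetic image of $e^{i\theta}J$ with ratio in $[1,T]$. The same description applies to $\beta_\infty$.

If $z\in W$ and $1/8\le\re z\le7/8$, then $W$ contains the disk centered at $z$ with radius $\min\{1/8,\dist(z,\alpha\cup\beta)\}$. Hence
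\begin{equation}\label{eq:close}
\dist(z,\alpha\cup\beta)\to0\quad\text{uniformly for such }z.
\end{equation}

By (T3) and (T1), the set $\{z\in\overline W:\dist(z,\alpha)=\dist(z,\beta)\}$ contains a continuum in $W^*$ of diameter at least $1/2$. By \eqref{eq:close}, a limit of these continua lies in $\alpha_\infty\cap\beta_\infty$. Since the angles are generic, Lemma \ref{lem:angles} shows that the two colors agree. So (i) holds along the sequence, and (ii) must fail for some $q$. We may assume that the color of $q$ is fixed.

The component $q$ contains neither wall, since (ii) holds for those that do. By (T1), it contains a continuum of diameter at least $\eta/2$ within distance $\eta/2$ of a point of $W^*$. This continuum misses $\partial W$, so it lies in $W$. By \eqref{eq:close} and (T2), a limit of these continua has a non-degenerate subcontinuum $\sigma$ in $\alpha_\infty$ or in $\beta_\infty$. We distinguish three cases.

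\emph{$K$ is polygonal.} Then $\sigma$ is covered by finitely many lines parallel to the sides of $q$. By (T2) and Lemma \ref{lem:angles}, $q$ has the color of the walls.

\emph{$K$ is curved and $\diam q\to\infty$.} The part of each side of $q$ in $\D(0,T)$ lies in a subarc of bounded length whose curvature tends to zero. So $\sigma$ is covered by finitely many lines. By (T2), $J$ contains a segment, which is impossible.

\emph{$K$ is curved and $\diam q$ is bounded.} Then $q$ converges to a copy $q_\infty\supset\sigma$ with the same angle. By Lemma \ref{lem:angles}, $q$ has the color of the walls. By (T2), a side of $q_\infty$ shares a subarc with $\alpha_\infty$ or $\beta_\infty$. Comparing curvatures gives $\kappa_-/T\le\kappa_+/\diam q_\infty$, so eventually $\diam q\le T_1$.

Each case contradicts the failure of (ii).
\end{proof}

\subsection{A channel with bounded energy}

Fix $0<\eta<1/8$ so that
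\begin{equation}\label{eq:eta}
(6+25C_1)\eta\le1/4.
\end{equation}
Among the elements of $\mathcal Q$ that meet $\D(0,T)$, let $\mathcal A$ consist of those with diameter less than $\eta$, and $\mathcal L$ of those with diameter in $[\eta,T_1]$. By \eqref{eq:count}, $\card\mathcal L\le CN$. Let $w$ be the weight on $\mathcal A$ given by Proposition \ref{prop:weights}. For a channel $W$ and $q\in\mathcal Q$, define
\[
w_W(q):=\begin{cases}
w(q),& q\in\mathcal A,\ q\cap W^*\ne\emptyset,\\
\Hh(q\cap W),& q\in\mathcal L,\ q\cap W^*\ne\emptyset,\\
0,&\text{otherwise}.
\end{cases}
\]
An element of $\mathcal A$ that meets $W^*$ misses $\partial W$, so it lies in $W$. Since the channels are disjoint, \eqref{eq:energy} and \eqref{eq:regular} give
\[
\sum_W\sum_{q}w_W(q)^2\le\sum_{q\in\mathcal A}w(q)^2+\sum_{q\in\mathcal L}\Hh(q\cap\D(0,T))^2\le C_2N,
\]
where $C_2=C_2(K)$.

Fewer than half of the channels have $\sum_qw_W(q)^2>2C_2N/n$, and fewer than half have area larger than $2\pi T^2/n$. By \eqref{eq:n}, there is thus a channel $W$ such that
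\begin{equation}\label{eq:goodchannel}
\area W\le\frac{4\pi T^2}{c_0N}\quad\text{and}\quad \area W+\sum_qw_W(q)^2\le M:=\pi T^2+\frac{4C_2}{c_0}.
\end{equation}
We now choose
\[
R:=e^{2500M},\qquad N_0:=\max\Big\{\frac2{c_0},\ \frac{4\pi T^2}{c_0\delta_0}\Big\}.
\]
Suppose towards a contradiction that $N>N_0$. Then Lemma \ref{lem:thin} applies to $W$.

\subsection{Circles around one wall}

Let the walls of $W$ lie in $\hat g(p_i)$ and $\hat g(p_l)$, where $i<l$. After a homothety of $G$, we may assume that $p_l$ is the closed unit disk. By Lemma \ref{lem:thin}(i), $c(i)=c(l)$, so \eqref{eq:coloring} shows that $p_i$ lies outside $\overline\D(0,R)$.

Fix $1<t<R$, and denote $S_t:=\s(0,t)$. The continuum $g[S_t]$ avoids the two walls and separates them. By (T3) and (T1), it contains a continuum $\sigma\subset W^*$ with $\diam\sigma\ge1/2$. By Lemma \ref{lem:thin}(ii), every element of $\mathcal Q$ that meets $\sigma$ belongs to $\mathcal A\cup\mathcal L$. Therefore \eqref{eq:diam} gives
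\begin{equation}\label{eq:crossing}
\frac12\le6\eta+\int_{S_t\cap g^{-1}(W)}|g'|\,ds+\sum_{p\cap S_t\ne\emptyset}w_W(\hat g(p)),
\end{equation}
where $p$ runs over $\mathcal C(G)$.

For a disk $p\ne p_l$, let $\rho(p)$ be its radius and $d(p):=\dist(0,p)>1$. We call $p$ \emph{wide} if $\rho(p)\ge d(p)$, and \emph{narrow} otherwise.

Suppose that a wide disk $p$ meets $S_t$. Then $t\le d(p)+2\rho(p)\le3\rho(p)$, so $p$ contains a disk of radius $t/3$ in $\overline\D(0,5t/3)$. Hence at most $25$ wide disks meet $S_t$. Moreover, $\rho(p)>1$ and $d(p)<R$, so by \eqref{eq:coloring} the color of $p$ differs from $c(l)$. By Lemma \ref{lem:thin}(ii), $\hat g(p)$ either misses $W^*$ or belongs to $\mathcal A$. In both cases $w_W(\hat g(p))\le C_1\eta$. Combining this with \eqref{eq:eta} and \eqref{eq:crossing}, we obtain
\begin{equation}\label{eq:crossing2}
\frac14\le\int_{S_t\cap g^{-1}(W)}|g'|\,ds+\sum_{p\text{ narrow},\ p\cap S_t\ne\emptyset}w_W(\hat g(p)).
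\end{equation}

For a narrow disk $p$, let $\ell(p)$ be the measure of $\{t\in(1,R):p\cap S_t\neq\emptyset\}$ with respect to $dt/t$. Since $|z|\le3d(p)$ on $p$,
\[
\ell(p)^2\le\frac{4\rho(p)^2}{d(p)^2}\le\frac{36}{\pi}\int_p\frac{dA}{|z|^2}.
\]
The narrow disks with $\ell(p)>0$ are disjoint subsets of $\{1<|z|<3R\}$. As $R\ge3$, it follows that
\[
\sum_p\ell(p)^2\le72\log(3R)\le144\log R.
\]
We integrate \eqref{eq:crossing2} over $1<t<R$ with respect to $dt/t$. The Cauchy--Schwarz inequality and \eqref{eq:goodchannel} give
\[
\frac{\log R}4\le\Big(\area W+\sum_qw_W(q)^2\Big)^{1/2}\big((2\pi+144)\log R\big)^{1/2}\le(151M\log R)^{1/2}.
\]
Thus $\log R\le2416M$, contrary to the choice of $R$. We conclude that $N\le N_0$. This proves Theorem \ref{thm:packing}. \qed

\section{Piecewise smooth shapes: proof of Corollary \ref{cor:affine}}\label{sec:affine}

If $K$ is a segment, the corollary follows from the parallel slit theorem \cite[Theorem V.2.1]{Gol}: every domain is conformally equivalent to one whose complementary components are points or segments in a given direction. For the other shapes we first map the domain onto a circle domain containing $\infty$. If $K$ is a finite union of segments, Theorem \ref{thm:main} applies directly.

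Otherwise, some side of $K$ has a point of non-zero curvature. In suitable orthonormal coordinates, $K$ then contains the graph of a smooth function $\varphi$ near $0$, with $\varphi(0)=\varphi'(0)=0$ and $\varphi''(0)>0$. For $t>0$, let $L_t(x,y):=(x,ty)$. The image of the graph under $L_t$ has radius of curvature
\[
\varrho=\frac{(1+t^2\varphi'^2)^{3/2}}{t\varphi''}.
\]
Arc length equals $x+O(x^3)$, so the second derivative of $\varrho$ with respect to arc length at the origin is
\[
3t\,\varphi''(0)+t^{-1}(1/\varphi'')''(0).
\]
This vanishes for at most one $t>0$. For all other $t$, the image of the graph lies neither on a circle nor on a logarithmic spiral, and so $L_tK$ is admissible. We choose such a $t$ close to $1$, apply Theorem \ref{thm:main} to $L_tK$ with a small $\delta$, and let $A_c:=e^{i\theta_c}L_t$. \qed

\end{document}
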